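\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\tolaw}{\overset{\rm law}{\longrightarrow}}
\newcommand{\toas}{\overset{\rm a.s.}{\longrightarrow}}
\newcommand{\eqlaw}{\overset{\rm law}{=}}

\begin{document}

\begin{center}
{\large\bf Parameter estimation for $\alpha$-fractional bridges: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
Let $X$ solve $dX_t=-\alpha\frac{X_t}{T-t}\,dt+dB_t$ on $[0,T)$, where $B$ is a fractional Brownian motion with Hurst parameter $H>\frac12$. Es-Sebaiy and Nourdin found the limit, as $t\to T$, of the least squares estimator of $\alpha$, together with its four rates of convergence. We derive all of these results from one pathwise identity and one covariance formula, without Malliavin calculus or Wiener chaos estimates. The same argument shows that the estimator converges almost surely for every $\alpha>0$.}

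\section{Introduction}

Fix $\alpha,T>0$. When $B$ is a standard Brownian motion, the solution of
\begin{equation}\label{sde}
X_0=0,\qquad dX_t=-\alpha\,\frac{X_t}{T-t}\,dt+dB_t,\qquad 0\le t<T,
\end{equation}
is known as the $\alpha$-Wiener bridge. The least squares estimator of $\alpha$ is
\begin{equation}\label{lse}
\ha_t=-\int_0^t\frac{X_u}{T-u}\,dX_u\bigg/\int_0^t\frac{X_u^2}{(T-u)^2}\,du,\qquad 0<t<T.
\end{equation}
In the Brownian case, with an It\^o integral in the numerator, it is consistent for every $\alpha$. Its normalized error has a Cauchy limit for $\alpha<\frac12$ and a Gaussian limit for $\alpha>\frac12$; see Barczy and Pap \cite{BP}.

From now on, $B$ is a fractional Brownian motion with Hurst parameter $H\in(\frac12,1)$, and the numerator of (\ref{lse}) is a Young integral. Es-Sebaiy and Nourdin \cite{EN} proved that $\ha_t$ then tends to $\alpha\wedge\frac12$, and that, as $t\to T$:
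\begin{itemize}
\item if $\alpha<1-H$, then $(T-t)^{\alpha-H}(\alpha-\ha_t)$ has a Cauchy limit;
\item if $\alpha=1-H$, then so does $(T-t)^{1-2H}|\log(T-t)|^{-1/2}(\alpha-\ha_t)$;
\item if $1-H<\alpha<\frac12$, then $(T-t)^{2\alpha-1}(\alpha-\ha_t)$ converges almost surely;
\item if $\alpha=\frac12$, then $|\log(T-t)|(\alpha-\ha_t)\to\frac12$ almost surely.
\end{itemize}
The precise statements are Theorems \ref{thm1} and \ref{thm2} below. Most of the proof in \cite{EN} concerns the integral $\eta_t=\int_0^t\frac{X_u}{T-u}dB_u$. It is converted into a Skorohod integral and controlled by bounds on fourfold singular integrals, with separate arguments on the two sides of $\alpha=1-H$. Other Gaussian noises have since been considered in \cite{HSY,KL,KX}. The recent complex-valued version, due to Chen, Fang, Li and Zhou \cite{CFLZ}, also rests on Malliavin calculus and multiple integrals.

The purpose of this note is to show that none of these estimates is needed. For every constant $c$, the function $X_t-c(T-t)^\alpha$ solves the same differential equation as $X$. If $\alpha\le\frac12$, there is a random value $c=\xi_T$ for which this solution is $O((T-t)^\gamma)$ with $\gamma>\frac12$. The chain rule, applied to that solution, gives
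\[
\eta_t=\xi_T\int_0^t(T-u)^{\alpha-1}dB_u+\mbox{a term that converges almost surely.}
\]
The first three regimes above therefore reflect the behavior of a single Gaussian integral, whose variance grows like a power, grows like a logarithm, or stays bounded.

Several ingredients come from earlier work. The case $c=0$ of Lemma \ref{identity}, the treatment of the denominator of (\ref{lse}), the computation of variances by scaling, and the plan of writing $\eta_t$ as a product plus a remainder are all in \cite{EN}. Comparing a solution with a random multiple of the homogeneous solution is classical for explosive autoregressions \cite{And}. The closest work in method is that of El Machkouri, Es-Sebaiy and Ouknine \cite{EEO}, who used integration by parts to remove Malliavin calculus from the analysis \cite{BEO} of the non-ergodic Ornstein--Uhlenbeck process. Their remainder is absorbed by an exponential normalization, so crude moment bounds suffice. For the bridge, the normalization of $\eta_t$ may be logarithmic or absent. The step added here is the choice $c=\xi_T$ in the chain rule, which makes the remainder converge in all regimes at once.

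Section \ref{basic} lists the standard facts that we use, and Section \ref{main} contains the theorems and their complete proofs.

\section{Basic facts on fractional Brownian motion}\label{basic}

The process $B=(B_t)_{t\in[0,T]}$ is centered and Gaussian, with $B_0=0$ and $E[(B_t-B_s)^2]=|t-s|^{2H}$. As usual, we take a version whose paths are $\gamma$-H\"older continuous on $[0,T]$ for every $\gamma<H$.

\subsection{Young integral}

If $f$ and $g$ are H\"older continuous of order greater than $\frac12$ on $[0,t]$, then $\int_0^tf\,dg$ exists as a limit of Riemann sums \cite{Young}. It is bilinear, and it equals $\int_0^tf_ug'_u\,du$ when $g$ is $\mathcal C^1$. For $\phi\in\mathcal C^2([0,t]\times\R)$, one has the chain rule (see, e.g., \cite{Zahle})
\begin{equation}\label{chain}
\phi(t,g_t)=\phi(0,g_0)+\int_0^t\partial_1\phi(u,g_u)\,du+\int_0^t\partial_2\phi(u,g_u)\,dg_u.
\end{equation}
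We apply it only for $t<T$, to functions $g$ such that $g-B$ is $\mathcal C^1$ on $[0,t]$. These have the required regularity.

\subsection{Deterministic integrands}

If $f,g\in\mathcal C^1([0,t])$ are deterministic, then $\int_0^tf\,dB$ and $\int_0^tg\,dB$ are jointly Gaussian and centered, and (see \cite[Chapter 5]{Nualart})
\begin{equation}\label{iso}
E\left[\int_0^tf\,dB\int_0^tg\,dB\right]=H(2H-1)\int_0^t\!\!\int_0^tf(r)g(s)|r-s|^{2H-2}\,dr\,ds.
\end{equation}

\section{Statements and proofs of the main results}\label{main}

For $p\in\R$ and $t\in[0,T)$, put
\[
Z_t(p)=\int_0^t(T-s)^{-p}dB_s,\qquad \xi_t=Z_t(\alpha),\qquad \zeta_t=Z_t(1-\alpha).
\]
The chain rule applied to $(T-t)^{-\alpha}X_t$ gives $X_t=(T-t)^\alpha\xi_t$. Substituting (\ref{sde}) into (\ref{lse}) gives
\begin{equation}\label{error}
\alpha-\ha_t=\frac{\eta_t}{D_t},\qquad\mbox{where}\quad
\eta_t=\int_0^t\frac{X_u}{T-u}\,dB_u,\quad D_t=\int_0^t\frac{X_u^2}{(T-u)^2}\,du.
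\end{equation}
Almost surely $D_t>0$ for all $t\in(0,T)$, since $D_t=0$ forces $X$, and hence $B$, to vanish on $[0,t]$.

All limits below are taken as $t\to T$. We write $\xi_T$ and $\eta_T$ for the almost sure limits of $\xi_t$ and $\eta_t$. Their existence, in the cases where they appear, is part of what we prove.

\begin{theorem}\label{thm1}
For every $\alpha>0$, we have $\ha_t\toas\alpha\wedge\frac12$. In particular, $\ha_t$ is strongly consistent exactly when $\alpha\le\frac12$.
\end{theorem}

For $\alpha\ge H$, this improves on \cite{EN}, where the convergence is obtained in probability.

\begin{theorem}[Es-Sebaiy and Nourdin]\label{thm2}
Denote by $G$ a standard normal variable independent of $B$, by $\mathcal C(1)$ a standard Cauchy variable, and by $\beta$ the Beta function.
\begin{enumerate}
\item If $0<\alpha<1-H$, then
\begin{align*}
(T-t)^{\alpha-H}(\alpha-\ha_t)&\tolaw(1-2\alpha)\sqrt{H(2H-1)\frac{\beta(2-2H-\alpha,2H-1)}{1-H-\alpha}}\;\frac{G}{\xi_T}\\
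&\eqlaw T^{\alpha-H}(1-2\alpha)\sqrt{\frac{(H-\alpha)\,\beta(2-2H-\alpha,2H-1)}{(1-H-\alpha)\,\beta(1-\alpha,2H-1)}}\;\mathcal C(1).
\end{align*}
\item If $\alpha=1-H$, then
\begin{align*}
\frac{(T-t)^{1-2H}}{\sqrt{|\log(T-t)|}}(\alpha-\ha_t)&\tolaw(2H-1)^{3/2}\sqrt{2H\,\beta(1-H,2H-1)}\;\frac{G}{\xi_T}\\
&\eqlaw T^{1-2H}(2H-1)^{3/2}\sqrt{\frac{2\,\beta(1-H,2H-1)}{\beta(H,2H-1)}}\;\mathcal C(1).
\end{align*}
\item If $1-H<\alpha<\frac12$, then $(T-t)^{2\alpha-1}(\alpha-\ha_t)\toas(1-2\alpha)\,\eta_T/\xi_T^2$.
\item If $\alpha=\frac12$, then $|\log(T-t)|\,(\alpha-\ha_t)\toas\frac12$.
\end{enumerate}
\end{theorem}

We need three lemmas. The first two concern a fixed path of $B$, and the constants implied by $O(\cdot)$ may depend on that path.

\begin{lemma}\label{path}
Let $\gamma\in(\frac12,H)$. If $p<\gamma$, then $Z_t(p)$ has a finite limit $Z_T(p)$, and $Z_t(p)-Z_T(p)=O((T-t)^{\gamma-p})$. If $p>\gamma$, then $Z_t(p)=O((T-t)^{\gamma-p})$.
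\end{lemma}

\begin{proof}
The chain rule applied to $(T-t)^{-p}(B_T-B_t)$ yields
\[
Z_t(p)=T^{-p}B_T-(T-t)^{-p}(B_T-B_t)+p\int_0^t(T-s)^{-p-1}(B_T-B_s)\,ds.
\]
By H\"older continuity, the middle term is $O((T-t)^{\gamma-p})$ and the integrand is $O((T-s)^{\gamma-p-1})$. If $p<\gamma$, the integral converges at $T$, and its tail is $O((T-t)^{\gamma-p})$. If $p>\gamma$, each of the three terms is $O((T-t)^{\gamma-p})$.
\end{proof}

\begin{lemma}\label{identity}
Let $c\in\R$ and $Y_t=X_t-c(T-t)^\alpha=(T-t)^\alpha(\xi_t-c)$. Then, for all $t<T$,
\begin{equation}\label{key}
\eta_t-c\,\zeta_t=\frac{Y_t^2}{2(T-t)}-\frac{Y_0^2}{2T}-\Big(\frac12-\alpha\Big)\int_0^t\frac{Y_u^2}{(T-u)^2}\,du.
\end{equation}
\end{lemma}

\begin{proof}
Like $X$, the function $Y$ satisfies $dY_u=-\alpha\frac{Y_u}{T-u}du+dB_u$. Hence, by (\ref{chain}),
\[
d\left(\frac{Y_u^2}{2(T-u)}\right)=\Big(\frac12-\alpha\Big)\frac{Y_u^2}{(T-u)^2}\,du+\frac{Y_u}{T-u}\,dB_u.
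\]
Integrate over $[0,t]$, and note that $\int_0^t\frac{Y_u}{T-u}dB_u=\eta_t-c\,\zeta_t$.
\end{proof}

Since (\ref{key}) holds path by path and for all $c$, we may let $c$ depend on the path. The law of $B$ enters through the next lemma.

\begin{lemma}\label{gauss}
Let $\alpha\le\frac12$, so that $\xi_T$ exists by Lemma \ref{path}.
\begin{enumerate}
\item We have $\xi_T\sim\mathcal N(0,a^2)$, where $a^2=\frac{H(2H-1)}{H-\alpha}\,T^{2H-2\alpha}\beta(1-\alpha,2H-1)$. In particular, $\xi_T\ne0$ almost surely.
\item Suppose that $\kappa:=1-H-\alpha\ge0$, and put $v(\tau)=\int_\tau^Ts^{-1-2\kappa}ds$. Then
\[
\Big(\xi_T,\ \zeta_t\big/\sqrt{v(T-t)}\Big)\tolaw(\xi_T,\,bG),\qquad\mbox{where } b^2=2H(2H-1)\beta(2-2H-\alpha,2H-1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=T-t$. By (\ref{iso}), after reversing time,
\[
E[Z_t(p)Z_t(q)]=H(2H-1)\int_\tau^T\!\!\int_\tau^Tr^{-p}s^{-q}|r-s|^{2H-2}\,dr\,ds.
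\]
Substitute $r=xs$ on the region $r<s$, and treat the region $s<r$ symmetrically. This gives
\begin{equation}\label{cov}
E[Z_t(p)Z_t(q)]=H(2H-1)\int_{\tau/T}^1(x^{-p}+x^{-q})(1-x)^{2H-2}\left(\int_{\tau/x}^Ts^{2H-1-p-q}\,ds\right)dx.
\end{equation}

1. For $p=q=\alpha$, the inner integral increases to $T^{2H-2\alpha}/(2H-2\alpha)$. By monotone convergence $E[\xi_t^2]\to a^2$, so the limit $\xi_T$ of the centered Gaussian variables $\xi_t$ has law $\mathcal N(0,a^2)$.

2. Observe that $v(\tau)\uparrow\infty$ as $\tau\downarrow0$. For $p=q=1-\alpha$, scaling shows that the inner integral in (\ref{cov}) equals $x^{2\kappa}(v(\tau)-v(xT))$. By monotone convergence again,
\[
\frac{E[\zeta_t^2]}{v(\tau)}=2H(2H-1)\int_{\tau/T}^1x^{\alpha+2\kappa-1}(1-x)^{2H-2}\left(1-\frac{v(xT)}{v(\tau)}\right)dx\longrightarrow b^2,
\]
since $\alpha+2\kappa=2-2H-\alpha$. For $p=\alpha$ and $q=1-\alpha$, the inner integral is at most $T^{2H-1}/(2H-1)$, so $E[\xi_t\zeta_t]$ is bounded. The covariance matrix of the centered Gaussian vector $(\xi_t,\zeta_t/\sqrt{v(\tau)})$ therefore tends to ${\rm diag}(a^2,b^2)$, which is that of $(\xi_T,bG)$. Since $\xi_t-\xi_T\toas0$, we may replace $\xi_t$ by $\xi_T$.
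\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $c=0$ in (\ref{key}) and divide by $D_t$. By (\ref{error}),
\begin{equation}\label{half}
\frac12-\ha_t=\frac{X_t^2}{2(T-t)D_t}=\frac{(T-t)^{2\alpha-1}\xi_t^2}{2D_t}.
\end{equation}

Suppose that $\alpha>\frac12$, and choose $\gamma\in(\frac12,\alpha\wedge H)$. Lemma \ref{path} gives $X_t=O((T-t)^\gamma)$, so $X_t^2/(T-t)\to0$. As $D_t$ is positive and nondecreasing, (\ref{half}) tends to $0$ almost surely.

Suppose that $\alpha\le\frac12$. Then $D_t=\int_0^t(T-u)^{2\alpha-2}\xi_u^2\,du$, where the weight is not integrable at $T$ and $\xi_u^2\to\xi_T^2>0$. By l'H\^opital's rule, almost surely,
\begin{equation}\label{den}
D_t\sim\frac{\xi_T^2}{1-2\alpha}(T-t)^{2\alpha-1}\quad\mbox{if }\alpha<\tfrac12,\qquad\quad
D_t\sim\xi_T^2\,|\log(T-t)|\quad\mbox{if }\alpha=\tfrac12.
\end{equation}
In both cases (\ref{half}) tends to $\frac12-\alpha$, that is, $\ha_t\toas\alpha$.
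\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Point 4 is immediate from (\ref{half}) and (\ref{den}). Assume from now on that $\alpha<\frac12$, and take $c=\xi_T$ in Lemma \ref{identity}. For $\gamma\in(\frac12,H)$, Lemma \ref{path} gives
\[
Y_t=(T-t)^\alpha(\xi_t-\xi_T)=O((T-t)^\gamma).
\]
Since $2\gamma>1$, the first term on the right of (\ref{key}) tends to $0$ and the integral there converges at $T$. Thus
\begin{equation}\label{split}
\eta_t=\xi_T\,\zeta_t+R_t,\qquad\mbox{where $R_t$ has a finite limit almost surely.}
\end{equation}
Moreover, by (\ref{error}) and (\ref{den}),
\begin{equation}\label{final}
(T-t)^{2\alpha-1}(\alpha-\ha_t)=K_t\,\frac{\eta_t}{\xi_T^2},\qquad\mbox{where } K_t:=\frac{(T-t)^{2\alpha-1}\xi_T^2}{D_t}\toas1-2\alpha.
\end{equation}

If $\alpha>1-H$, then $\zeta_t=Z_t(1-\alpha)$ converges, by Lemma \ref{path} with $\gamma\in(1-\alpha,H)$. So $\eta_T$ exists by (\ref{split}), and (\ref{final}) proves point 3.

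If $\alpha\le1-H$, then $R_t/\sqrt{v(T-t)}\toas0$. Insert (\ref{split}) into (\ref{final}). Lemma \ref{gauss}, the continuous mapping theorem and Slutsky's lemma give
\[
\frac{(T-t)^{2\alpha-1}}{\sqrt{v(T-t)}}(\alpha-\ha_t)
=\frac{K_t}{\sqrt{v(T-t)}}\left(\frac{\zeta_t}{\xi_T}+\frac{R_t}{\xi_T^2}\right)
\tolaw(1-2\alpha)\,b\,\frac{G}{\xi_T}\eqlaw(1-2\alpha)\,\frac ba\;\mathcal C(1).
\]
The last equality holds because $G$ and $\xi_T/a$ are independent standard normal variables. If $\kappa>0$, then $v(T-t)\sim(T-t)^{-2\kappa}/(2\kappa)$ and $2\alpha-1+\kappa=\alpha-H$, so dividing by $\sqrt{2\kappa}$ gives point 1. If $\kappa=0$, then $v(T-t)\sim|\log(T-t)|$ and $1-2\alpha=H-\alpha=2H-1$, which gives point 2.
\end{proof}

\end{document}
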